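\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\title{The time slice axiom in nonperturbative quantum field theory with an energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local time slice axiom requires that the observables of a region generate those of its domain of dependence. For interacting fields it has been established in formal perturbation theory, in special models, and in frameworks which postulate unitary S-matrices for perturbations of the metric. We prove it for the local von Neumann algebras of every additive vacuum theory on Minkowski space whose Hamiltonian has a density obeying a subexponential energy bound. The density need not be self-adjoint, and no field equation, small coupling, duality or phase space condition is assumed. The theorem extends to stationary globally hyperbolic spacetimes. In a Poincar\'e covariant theory, a density for one component of the spatial momentum is already sufficient.
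\end{abstract}

\section{Introduction}
In classical field theory the most robust proof of causal propagation uses the energy. One integrates its local conservation law over a truncated light cone and finds that nothing can happen inside the cone which was not prepared on its base. Little has to be known about the form of the equations. An argument of this kind would be especially valuable in quantum field theory. There the nonlinear field equations are hard even to formulate, whereas an energy density is expected to exist in the theories of physical interest, including gauge theories and conformal theories without a Lagrangian.

The property in question is the time slice axiom in its local form, also called primitive causality or the diamond property. If $\A(N)$ is the von Neumann algebra of an open set $N$ and $D(N)$ is the domain of dependence of $N$, it reads
\begin{equation}\label{TS}
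\A(\OO)\subset\A(N)\qquad\text{for all open }\OO\subset D(N)\ .
\end{equation}
Haag and Schroer \cite{HS} showed with generalized free fields that it does not follow from the other axioms. It holds for free fields, and for the $P(\varphi)_2$ and Yukawa$_2$ models it comes out of the construction of the dynamics \cite{GJ,Schrader}. For generic interactions, Chilian and Fredenhagen \cite{CF} proved the axiom for scalar fields in the sense of formal power series. Their argument would extend beyond perturbation theory if one had nonperturbative local S-matrices linking the interacting theory to the free one. Later model independent results also start from S-matrices. Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR} derive the axiom in abstract C*-algebras on which a unitary Master Ward Identity is imposed. The closest work is that of Strohmaier \cite{Strohmaier}, who credits Witten with the insight that a stress tensor should imply \eqref{TS}. He proves this for an exponentiated notion of stress tensor: the theory is given for a whole family of metrics, together with unitary, local and causal implementers of the changes of metric. The existence of these unitaries is a postulate, which he verifies for the Klein--Gordon field.

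We shall derive \eqref{TS} from the energy density itself, regarded as an ordinary quantum field on one fixed spacetime. The formal argument is familiar. The density, smeared over a thin piece of a time slice, is an operator $h$ which belongs to that piece and has the same commutators as the Hamiltonian with observables in the domain of dependence. So $e^{ith}$ should transport observables out of the slice. If $h$ is essentially self-adjoint on a suitable domain, this is a proof. The axioms, however, only provide a symmetric operator. Self-adjointness is delicate even for free fields \cite{Sanders}, and the standard criterion \cite[Section X.5]{RS} needs a bound of first order in the Hamiltonian, which is not available in general. For a symmetric operator the formal argument is wrong. Let $h=-i\,d/dx$ on the interval $(0,1)$ with its minimal domain, and let $X(t)$ be multiplication by $w(x+t)$, $w\in C_c^\infty(\RR)$. Then $\dot X=i[h,X]$, but $X(0)$ may vanish while $X(t)$ does not. Information enters through the boundary, and in a field theory it might enter in the same way from infinitely high energies.

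Our proof leaves the question of self-adjointness aside. In the first step we add a small dissipative term to $h$ and remove it again. This yields a contraction $V$ in the algebra of the slice which intertwines the time translation exactly. It may be far from invertible, so at first it gives predictability only on a subspace of states. In the second step we use positivity of the energy, or the KMS condition, to pass from this subspace to all states. This is done in Section \ref{sect:hamiltonians}. For vacuum theories with the split property the resulting criterion is also necessary. In Section \ref{sect:density} we apply it to an energy density and obtain our main result, Theorem \ref{thm:main}. The only regularity needed is an energy bound of the kind commonly used to relate fields to local algebras \cite{FH,DSW}. Section \ref{sect:poincare} contains two stronger statements for Poincar\'e covariant theories. A momentum density can replace the energy density, and the energy density in a time slice, together with the observables of one arbitrarily small region, generates all observables.

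The results make no reference to spin, statistics, dimension or the strength of the interaction. They are structural theorems, and we do not construct a new model. In contrast to \cite{CF}, we need a timelike symmetry near each point, and we explain in Section \ref{sect:density} why a stress tensor alone does not suffice on an arbitrary spacetime. The individual tools are classical: parabolic regularization of evolution equations, the analytic continuation of Reeh and Schlieder \cite{ReehSchlieder}, and the contact argument from Holmgren's theorem. Derivations implemented by symmetric operators have been studied by other methods, see e.g.\ \cite{KLS}.

Notations and conventions: $M$ is a globally hyperbolic spacetime of dimension at least two. We write $J_\pm$ and $I_\pm$ for causal and chronological futures and pasts, and $J=J_+\cup J_-$. We use freely that the causal relation is closed, and that $J_\pm(C)\cap J_\mp(\Sigma)$ is compact for compact $C$ and a Cauchy surface $\Sigma$. Causal curves are only required to be continuous \cite[Chapter 8]{Wald}. $D(N)$ is the set of points $p$ such that every inextendible causal curve through $p$ meets $N$. Thus $D(N)=M$ if $N$ contains a Cauchy surface. The notation $\OO_1\Subset\OO$ means that $\OO_1$ has compact closure in $\OO$. A \emph{net} is an inclusion preserving assignment of von Neumann algebras $\A(\OO)$ on a fixed Hilbert space to the open sets of $M$. It is \emph{additive} if $\A(\bigcup_i\OO_i)=\bigvee_i\A(\OO_i)$ for all families of open sets. Symmetric operators are densely defined, and scalar products are linear in the second argument.

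\section{The time slice axiom for nets with local Hamiltonians}
\label{sect:hamiltonians}
We begin with two propositions on operators in Hilbert space. The first provides a substitute for $e^{ish}$.

\begin{prop}\label{prop:V}
Let $h$ be a closed symmetric operator, and let $\mathfrak M$ be the smallest von Neumann algebra with which it is affiliated. There are contractions $V(s)\in\mathfrak M$, $s>0$, with the following properties:
\begin{enumerate}
\item $V(s)\to1$ strongly as $s\to0$.
\item Let $X(t)$, $0\le t\le s$, be bounded operators, continuously differentiable in norm. Suppose that $X(t)$ and $X(t)^*$ map $\dom h$ into itself and that $\dot X(t)=i[h,X(t)]$ on $\dom h$. Then
\begin{equation}\label{intertwine}
X(s)V(s)=V(s)X(0)\ .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $\varepsilon>0$ consider the form
\begin{equation}
a(\phi,\psi)=\varepsilon\ip{h\phi}{h\psi}-i\ip{\phi}{h\psi}\ ,\qquad\phi,\psi\in\dom h\ .
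\end{equation}
We have $\operatorname{Re}a(\psi,\psi)=\varepsilon\|h\psi\|^2$ and $|\operatorname{Im}a(\psi,\psi)|\le\varepsilon\|h\psi\|^2+\|\psi\|^2/(4\varepsilon)$. So $a$ is sectorial, and it is closed because $h$ is. By \cite[Theorems VI.2.1, VI.2.5 and IX.1.24]{Kato} there is an m-sectorial operator $L$ such that $\dom L$ and $\dom L^*$ lie in $\dom h$ and, for $\phi,\psi\in\dom h$,
\begin{equation}
a(\phi,\psi)=\ip{\phi}{L\psi}\ \text{ if }\psi\in\dom L\ ,\qquad
a(\phi,\psi)=\ip{L^*\phi}{\psi}\ \text{ if }\phi\in\dom L^*\ .
\end{equation}
Moreover $V_\varepsilon(t)=e^{-tL}$ and its adjoint are holomorphic semigroups. They are contractive since $\operatorname{Re}a\ge0$. Every unitary in $\mathfrak M'$ leaves $a$ invariant, hence $V_\varepsilon(t)\in\mathfrak M$.

Fix $s$ and arbitrary vectors $\phi,\psi$, and put $u(t)=V_\varepsilon(t)\psi$, $v(t)=V_\varepsilon(s-t)^*\phi$. For $0<t<s$ these vectors lie in $\dom L$ and $\dom L^*$, respectively, and $\dot u=-Lu$, $\dot v=L^*v$. We integrate $\frac d{dt}\|u\|^2=-2\varepsilon\|hu\|^2$ and the analogous identity for $v$. With the Schwarz inequality this gives
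\begin{equation}\label{dissipation}
\int_0^s\|hu\|\,dt\le\sqrt{\frac s{2\varepsilon}}\,\|\psi\|\ ,\qquad
\int_0^s\|hv\|\,dt\le\sqrt{\frac s{2\varepsilon}}\,\|\phi\|\ .
\end{equation}
If $\psi\in\dom h$, then $\frac d{dt}\ip v\psi=a(v,\psi)$. Integrating and using \eqref{dissipation}, we find
\begin{equation}\label{near1}
\|\psi-V_\varepsilon(s)\psi\|\le\big(s+\sqrt{\varepsilon s/2}\,\big)\|h\psi\|\ .
\end{equation}

Now let $X(t)$ be as in (ii). On $\dom h$ we have $hX=Xh-i\dot X$ and, by taking adjoints in matrix elements, $hX^*=X^*h-i\dot X^*$. The function $F(t)=\ip{v(t)}{X(t)u(t)}$ is continuous on $[0,s]$. In the interior it satisfies
\begin{equation}
\begin{split}
\dot F&=a(v,Xu)-a(X^*v,u)+\ip v{\dot Xu}\\
&=\varepsilon\big(\ip{hv}{hXu}-\ip{hX^*v}{hu}\big)-i\ip v{[h,X]u}+\ip v{\dot Xu}\\
&=-i\varepsilon\big(\ip{hv}{\dot Xu}+\ip v{\dot Xhu}\big)\ .
\end{split}
\end{equation}
The terms with two factors of $h$ have cancelled. Therefore \eqref{dissipation} yields
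\begin{equation}\label{almost}
\|X(s)V_\varepsilon(s)-V_\varepsilon(s)X(0)\|\le\sqrt{2\varepsilon s}\ \sup_t\|\dot X(t)\|\ .
\end{equation}

Let $V(s)\in\mathfrak M$ be a weak limit point of $V_\varepsilon(s)$ for $\varepsilon\to0$. It does not depend on the family $X(t)$, and \eqref{almost} implies (ii). From \eqref{near1} we get $\|\psi-V(s)\psi\|\le s\|h\psi\|$ on the dense set $\dom h$, which implies (i).
\end{proof}

In the example of the introduction a truncated shift has these properties, and \eqref{intertwine} says nothing about the part of the interval which is reached from the boundary. The next proposition removes the factor $V(s)$ when a suitable invariant vector is present.

\begin{prop}\label{prop:remove}
Let $H$ be self-adjoint, and put $\alpha_t=\operatorname{Ad}e^{itH}$. Let the unit vector $\Omega$ span the kernel of $H$ and be separating for the von Neumann algebra $\B$. Let $V$ and $X$ be bounded operators with $\ip\Omega{V\Omega}\ne0$ and $V\Omega\in\dom e^{-bH}$ for some $b>0$. If
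\begin{equation}
\alpha_t(V)\in\B\quad\text{and}\quad X\alpha_t(V)\in\B
\end{equation}
for all $t$ in a neighborhood of $0$, then $X\in\B$.
\end{prop}

\begin{proof}
For $Y\in\B'$ and small $t$ we have $YX\alpha_t(V)=X\alpha_t(V)Y=XY\alpha_t(V)$, hence
\begin{equation}
[Y,X]\,e^{itH}V\Omega=0\ .
\end{equation}
The left hand side extends continuously to the strip $0\le\operatorname{Im}t\le b$ and is analytic in its interior. So it vanishes for all real $t$. By the mean ergodic theorem the time average of $e^{itH}V\Omega$ is $\ip\Omega{V\Omega}\,\Omega$. Thus $[Y,X]\Omega=0$ for every $Y\in\B'$. For $Y,Y_1\in\B'$ it follows that
\begin{equation}
[Y,X]Y_1\Omega=[YY_1,X]\Omega-Y[Y_1,X]\Omega=0\ .
\end{equation}
Since $\B'\Omega$ is dense, $X\in\B''=\B$.
\end{proof}

Now let $\A$ be a net on $M$, let $K$ be a self-adjoint operator and put $\kappa_s=\operatorname{Ad}e^{isK}$. We say that $K$ \emph{implements} a smooth vector field on an open set $U$, with local flow $\theta_s$, if
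\begin{equation}
\kappa_s(\A(\OO))=\A(\theta_s(\OO))
\end{equation}
whenever $\theta_s$ is defined on the open set $\OO\subset U$. A bounded operator $X$ is \emph{$K$-smooth} if $s\mapsto\kappa_s(X)$ is smooth in norm, and the derivative at $0$ is denoted by $\delta_K(X)$. A closed symmetric operator $h$ is a \emph{local generator for $K$ on $\OO$} if every $K$-smooth $X\in\A(\OO)$ maps $\dom h$ into itself and
\begin{equation}
i[h,X]=\delta_K(X)\quad\text{on }\dom h\ .
\end{equation}

We call the net \emph{Hamiltonian at $p\in M$} if there are an open neighborhood $U$ of $p$, a self-adjoint operator $H$ and a unit vector $\Omega$ with the following properties:
\begin{itemize}
\item[(H1)] $H$ implements a future directed timelike vector field on $U$.
\item[(H2)] $\Omega$ spans the kernel of $H$ and is separating for $\A(U)$. For some $b>0$ one has $\A(U)\Omega\subset\dom e^{-bH}$.
\item[(H3)] For either sign, every neighborhood of $p$ contains a compact set $C\subset J_\pm(p)\setminus\{p\}$ with the following property. For every open $N\supset C$ there is a local generator for $H$ on some neighborhood of $p$ which is affiliated with $\A(N)$.
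\end{itemize}
One should think of $C$ as the intersection of the causal future or past of $p$ with a nearby Cauchy surface. The domain condition in (H2) is empty if $H\ge0$, and it also holds for a KMS vector at inverse temperature $2b$. We allow the conditions to be realized in any faithful normal representation of $\A(U)$, and all data may depend on $p$. In de Sitter space, for instance, $H$ would be the generator of a boost which is timelike at $p$, with the KMS property of \cite{BB}.

For a von Neumann algebra $\B$, let $G(\B)$ be the union of all open sets $\OO$ with $\A(\OO)\subset\B$. The two propositions combine to the following statement.

\begin{prop}\label{prop:transport}
Assume (H1) and (H2) on a neighborhood $U$ of $p$. Let $K$ commute strongly with $H$ and implement a vector field on $U$ with local flow $\theta_s$. Let $h$ be a local generator for $K$ on a neighborhood $\OO$ of $p$. Let $\B\subset\A(U)$ be a von Neumann algebra with which $e^{itH}he^{-itH}$ is affiliated for all small $t$. If $\theta_{-s}(p)\in G(\B)$ for a sequence of values $s\ne0$ tending to $0$, then $p\in G(\B)$.
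\end{prop}

\begin{proof}
We may assume $\OO\subset U$. After a change of the signs of $K$ and $h$ if necessary, we may also assume that the values $s$ are positive. Fix one of them so small that the operator $V=V(s)$ of Proposition \ref{prop:V} satisfies $\ip\Omega{V\Omega}\ne0$, and that $\theta_{-u}(p)\in\OO$ for $0\le u\le s$. The assumption on $h$ gives $\alpha_t(V)\in\B$ for small $t$.

Choose neighborhoods $\OO_2\Subset\OO_1\Subset\OO_0$ of $\theta_{-s}(p)$ such that $\A(\OO_0)\subset\B$ and $\theta_u(\OO_0)\subset\OO$ for $0\le u\le s$. Let $X\in\A(\OO_1)$ be $K$-smooth. For small $t$, the operator $\alpha_{-t}(X)$ is a $K$-smooth element of $\A(\OO_0)$. So the operators $\kappa_u(\alpha_{-t}(X))$, $0\le u\le s$, and their adjoints are $K$-smooth elements of $\A(\OO)$. Proposition \ref{prop:V} applies to this family and gives $\kappa_s(\alpha_{-t}(X))V=V\alpha_{-t}(X)$. We act with $\alpha_t$ and obtain
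\begin{equation}
\kappa_s(X)\,\alpha_t(V)=\alpha_t(V)\,X\in\B\ .
\end{equation}
By Proposition \ref{prop:remove}, $\kappa_s(X)\in\B$. Smoothing with $\kappa$ shows that every element of $\A(\OO_2)$ is a strong limit of such operators $X$. Hence $\A(\theta_s(\OO_2))\subset\B$, and $\theta_s(\OO_2)$ is a neighborhood of $p$.
\end{proof}

We have no control over the size of the step $s$. None is needed, because the time slice axiom can be reduced to a statement at a single boundary point of $G(\B)$.

\begin{thm}\label{thm:abstract}
Let $\A$ be an additive net on a globally hyperbolic spacetime $M$ which is Hamiltonian at every point. Then, for every von Neumann algebra $\B$, the set $M\setminus G(\B)$ is a union of inextendible causal curves. In particular, \eqref{TS} holds for every open set $N$.
\end{thm}

\begin{proof}
Put $G=G(\B)$ and $Z=M\setminus G$. By additivity $\A(G)\subset\B$. Suppose that $p\in Z$ is an isolated point of $Z\cap J_-(p)$, and take $U$, $H$, $\Omega$ as in the definition. All points of $J_-(p)\setminus\{p\}$ near $p$ lie in $G\cap U$. So (H3) provides an open set $N_0\Subset G\cap U$ and a local generator $h$ for $H$ near $p$ which is affiliated with $\A(N_0)$. By (H1), the small time translates of $h$ are affiliated with
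\begin{equation}
\B_1=\A(G\cap U)\ .
\end{equation}
The flow line through $p$ is timelike, so it lies in $G\cap U$ just before it reaches $p$. Proposition \ref{prop:transport} with $K=H$ shows that $\B_1$ contains the algebra of a neighborhood of $p$. This inclusion does not depend on the representation of $\A(U)$. Since $\B_1\subset\B$, it contradicts $p\in Z$.

The same argument applies to the future. Thus no $p\in Z$ is isolated in $Z\cap J_-(p)$ or in $Z\cap J_+(p)$, and the first claim follows from Proposition \ref{prop:curves} of the appendix.

For $\B=\A(N)$ the set $Z$ does not meet $N$. Every point of $Z$ then lies on an inextendible causal curve which misses $N$. So $D(N)\subset G$, and \eqref{TS} follows from $\A(G)\subset\B$.
\end{proof}

Condition (H3) is close to necessary. Consider a local net in the vacuum representation on Minkowski space which has the Reeh--Schlieder property and the split property, and assume \eqref{TS}. Let $C$ be the intersection of $J_\pm(p)$ with a plane of constant time which does not pass through $p$. For open $N\supset C$ there are double cones $\OO_2\Subset\OO_1\Subset\OO_0\subset D(N)$ containing $p$. By Buchholz, Doplicher and Longo \cite{BDL}, there is an isomorphism $\Psi$ of the algebra of all bounded operators onto a type I subfactor of $\A(\OO_0)$ which is the identity on $\A(\OO_1)$. The generator of $\Psi(e^{itH})$ is then a local generator for $H$ on $\OO_2$, and it is affiliated with $\A(\OO_0)\subset\A(N)$. For additive nets of this kind, the time slice axiom is therefore \emph{equivalent} to (H3).

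\section{The time slice axiom for theories with an energy density}
\label{sect:density}
In this section $M=\RR\times\Sigma$ is stationary. The slices $\{t\}\times\Sigma$ are spacelike Cauchy surfaces, and $\partial_t$ is a future directed timelike Killing field. We say that a net $\A$ is \emph{in a ground state representation} if $\partial_t$ is implemented on $M$ by an operator $H\ge0$ whose kernel is spanned by a unit vector $\Omega$, and if every point has a neighborhood $U$ such that $\Omega$ is separating for $\A(U)$. In the usual vacuum setting on Minkowski space the last condition is a consequence of the Reeh--Schlieder theorem.

Let $\D$ be the space of vectors of bounded energy. For a symmetric operator $T$ on $\D$ and a bounded operator $X$, we denote by $[T,X]_w$ the form
\begin{equation}
(\phi,\psi)\mapsto\ip{T\phi}{X\psi}-\ip\phi{XT\psi}\ ,\qquad\phi,\psi\in\D\ .
\end{equation}
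An \emph{energy density} is a linear map $f\mapsto T(f)$ from real test functions on $M$ to symmetric operators on $\D$ with the following properties:
\begin{itemize}
\item[(T1)] $T(f)e^{-H^\gamma}$ is bounded for some $\gamma\in(0,1)$, which may depend on $f$.
\item[(T2)] $[T(f),Y]_w=0$ if $Y\in\A(N)'$ and $\supp f\subset N$.
\item[(T3)] Let $f(t,x)=a(t)g(x)$ with $\int a\,dt=1$. Let $\OO$ be relatively compact, and let $g(x)=1$ for all $(t,x)$ in a neighborhood of $J(\overline\OO)\cap(\supp a\times\Sigma)$. Then $[T(f),X]_w=[H,X]_w$ for all $X\in\A(\OO)$.
\end{itemize}
Condition (T1) is the generalized energy bound of \cite{DSW}. It is implied by a polynomial bound of any order, as in \cite{FH}. Condition (T2) says that $T$ is a field of the theory. Condition (T3) is the usual meaning of the statement that a generator is the space integral of a local density \cite{KRS}. It is the only place where Einstein causality enters, so nets containing Fermi fields are admitted. We need neither the other components of the stress tensor nor a conservation law.

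These conditions do not imply a first order energy bound. For the free massive scalar field on Minkowski space they remain true if one adds to the canonical density the improvement term $\Delta\!:\!\varphi^n\!:$, with $\Delta$ the spatial Laplacian. For $n\ge3$ its expectation value in coherent states grows faster than the energy.

We first convert the weak commutators into operator identities. The smoothing argument is of the type used in \cite{DSW}.

\begin{prop}\label{prop:domain}
Let $T$ be symmetric on $\D$ with closure $h$, and let $Te^{-H^\gamma}$ be bounded for some $\gamma\in(0,1)$. Let $X$ and $W$ be bounded operators with $i[T,\alpha_t(X)]_w=\alpha_t(W)$ for all small $t$. Then $X$ maps $\dom h$ into itself, and $i[h,X]=W$ on $\dom h$.
\end{prop}

\begin{proof}
The bound implies $\dom e^{H^\gamma}\subset\dom h$. Fix $\gamma'\in(\gamma,1)$. There are test functions $\rho\ge0$ on $\RR$ with integral $1$ and support arbitrarily close to $0$ whose Fourier transforms $\hat\rho(\omega)=\int\rho(t)e^{i\omega t}dt$ satisfy
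\begin{equation}\label{gevrey}
|\hat\rho(\omega)|+|\hat\rho'(\omega)|\le c_1e^{-c_2|\omega|^{\gamma'}}
\end{equation}
with positive constants depending on $\rho$. One may take any such function in the Gevrey class of order $1/\gamma'$. Put $X_\rho=\int\rho(t)\alpha_t(X)\,dt$, and define $W_\rho$ in the same way.

Let $E_j$ be the spectral projection of $H$ for $[j,j+1)$, and let $\chi$ be a test function equal to $1$ on $[-2,2]$. The operator $E_jX_\rho E_k$ does not change if $\hat\rho(\omega)$ is replaced by $\hat\rho(\omega)\chi(\omega-j+k)$. The $L^1$ norm of a function is bounded by a multiple of the $H^1$ Sobolev norm of its Fourier transform. So \eqref{gevrey} gives
\begin{equation}
\|E_jX_\rho E_k\|\le c_3e^{-c_4|j-k|^{\gamma'}}\ .
\end{equation}
Since $\gamma'>\gamma$, we conclude that $X_\rho\D\subset\dom e^{H^\gamma}\subset\dom h$. Integration of the hypothesis against $\rho$ now yields
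\begin{equation}
hX_\rho\psi=X_\rho h\psi-iW_\rho\psi\ ,\qquad\psi\in\D\ .
\end{equation}
As the support of $\rho$ shrinks to $0$, the operators $X_\rho$ and $W_\rho$ converge strongly to $X$ and $W$. Because $h$ is closed, $X\psi\in\dom h$ and $hX\psi=Xh\psi-iW\psi$. This extends to all $\psi\in\dom h$, since $\D$ is a core.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\A$ be an additive net in a ground state representation on a stationary globally hyperbolic spacetime $M$. If $\A$ has an energy density, then
\begin{equation}
\A(\OO)\subset\A(N)
\end{equation}
for all open sets $N$ and $\OO\subset D(N)$. In particular, $\A(N)=\A(M)$ for every open neighborhood $N$ of every Cauchy surface.
\end{thm}

\begin{proof}
Conditions (H1) and (H2) hold by assumption. By Theorem \ref{thm:abstract} it remains to verify (H3) at a point $p=(t_0,x_0)$. For $t_1\ne t_0$ let
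\begin{equation}
C=J(p)\cap(\{t_1\}\times\Sigma)=\{t_1\}\times C_0\ .
\end{equation}
This is a compact subset of $J_\pm(p)\setminus\{p\}$, with the sign of $t_1-t_0$, and it shrinks to $p$ as $t_1\to t_0$.

Let $N\supset C$ be open. Choose a real test function $g$ on $\Sigma$ which equals $1$ on an open set $S\supset C_0$, and an open interval $I\ni t_1$, such that $I\times\supp g\subset N$. The compact sets $J(\overline\OO)\cap\{|t-t_1|\le\eta\}$ decrease to $C$ when $\eta\to0$ and the neighborhood $\OO$ of $p$ shrinks to $p$. We fix $\OO$ and $\eta$ such that this set lies in $\RR\times S$. Let $a$ be a real test function with integral $1$ and support in $I\cap[t_1-\eta,t_1+\eta]$. Then $f=ag$ has support in $N$ and satisfies the assumption of (T3) for $\OO$. Let $h$ be the closure of $T(f)$.

Choose an open set $N_1$ with $\supp f\subset N_1\Subset N$. If $Y\in\A(N)'$, then $\alpha_t(Y)\in\A(N_1)'$ for small $t$. By (T2) and Proposition \ref{prop:domain} with $W=0$, the operator $Y$ preserves $\dom h$ and commutes with $h$ there. Hence $h$ is affiliated with $\A(N)$.

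Next let $p\in\OO_1\Subset\OO$, and let $X\in\A(\OO_1)$ be $H$-smooth. For small $t$ we have $\alpha_t(X)\in\A(\OO)$, so (T3) gives
\begin{equation}
i[T(f),\alpha_t(X)]_w=i[H,\alpha_t(X)]_w=\alpha_t(\delta_H(X))\ .
\end{equation}
By Proposition \ref{prop:domain}, $h$ is a local generator for $H$ on $\OO_1$.
\end{proof}

The property of being Hamiltonian at $p$ involves only the algebras and the causal structure near $p$. It is therefore inherited by any net which is locally isomorphic to one of those in Theorem \ref{thm:main}. Consider a locally covariant theory \cite{BFV} of additive nets of von Neumann algebras which has an energy density in the Minkowski vacuum. By Theorem \ref{thm:abstract} it satisfies the time slice axiom on all flat globally hyperbolic spacetimes. If it is covariant under conformal embeddings, the same holds on all locally conformally flat ones, for example on the Robertson--Walker spacetimes.

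Three examples show the role of the hypotheses.

The energy density has to be an operator. D\"utsch and Rehren \cite{DR} construct a stress tensor for generalized free fields, the class containing the counterexamples of \cite{HS}. It generates the translations as a quadratic form, but its vacuum fluctuations are infinite, so (T1) fails.

Additivity cannot be omitted. Let $\A(\OO)$ be generated by the even observables of the free field in $\OO$, together with all its observables in those double cones in $\OO$ whose tips are more than one unit of proper time apart. This net is Poincar\'e covariant and has an energy density, but the algebra of a thin time slice contains only even elements.

Finally, some assumption on the dependence on the background is needed when there is no timelike symmetry. In the algebra of Wick polynomials used in \cite{CF}, take the locally covariant subtheory generated by the stress tensor and by $R\varphi$, where $R$ is the scalar curvature. Let $M$ be flat near a Cauchy surface, with $R\ne0$ somewhere else. Then the subtheory has odd elements, but those generated near the surface are all even.

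\section{The time slice axiom for Poincar\'e covariant theories}
\label{sect:poincare}
Let now $M$ be Minkowski space with signature $(+,-,\dots,-)$. Let $\A$ be an additive net in a ground state representation. We assume that it is covariant under a continuous unitary representation of the connected Poincar\'e group, or of its covering group, which extends $e^{itH}$. For a vector $e$ we write $K_e$ for the generator of the translations by $se$. All $K_e$ commute strongly, and by the spectrum condition $|K_e|$ is bounded by a multiple of $H$. Hence $\D$ and condition (T1) are independent of the Lorentz frame.

A \emph{density of $K_e$} is defined by (T1)--(T3), with $K_e$ in place of $H$ in (T3). For a spatial vector $e$ this is a momentum density. In a canonical scalar theory it is given by a bilinear expression in $\dot\varphi$ and $\nabla\varphi$ in which the interaction does not appear.

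\begin{thm}\label{thm:momentum}
If $K_e$ has a density for one vector $e\ne0$, then \eqref{TS} holds for every open set $N$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm:main}, with $K_e$-smooth operators in its last paragraph, shows that (H3) holds at every point with $K_e$ in place of $H$. By covariance it holds for $K_{\Lambda e}$, for every $\Lambda$ in the connected Lorentz group.

Put $G=G(\A(N))$ and $Z=M\setminus G$. As in the proof of Theorem \ref{thm:abstract}, it suffices to exclude that a point $p\in Z$ is isolated in $Z\cap J_-(p)$, the future being treated in the same way. Suppose that $B$ is a closed coordinate ball around $p$ with $Z\cap J_-(p)\cap B=\{p\}$. For $q\in I_+(p)$ close to $p$, the compact set $Z\cap J_-(q)\cap B$ does not meet $\partial B$. Let $r$ be a point of this set at which $x\mapsto(q-x)^2$ is maximal. Then $(q-r)^2\ge(q-p)^2>0$, so $r$ is an interior point of $J_-(q)\cap B$. Consequently
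\begin{equation}\label{contact}
x\in G\quad\text{for all $x$ near $r$ with }(q-x)^2>(q-r)^2\ .
\end{equation}
This applies to all points of $J_-(r)\setminus\{r\}$ near $r$.

The Lorentz orbit of the timelike vector $q-r$ spans $M$, so there is a $\Lambda$ with $(q-r)\cdot\Lambda e\ne0$. By \eqref{contact}, $r-s\Lambda e\in G$ for all small $s$ of one sign. Let $U$ be a small neighborhood of $r$. By (H3) there is a local generator for $K_{\Lambda e}$ near $r$ which is affiliated with the algebra of a region $N_0\Subset G\cap U$. Proposition \ref{prop:transport}, with $K=K_{\Lambda e}$ and $\B=\A(G\cap U)$, gives $r\in G$. This contradicts $r\in Z$.
\end{proof}

The operators $V(s)$ are built from the density alone. This leads to a sharper form of predictability. Suppose that $\A$ has an energy density $T$. Let $\T(N)\subset\A(N)$ be the von Neumann algebra generated by the closures of those Poincar\'e transforms of the operators $T(f)$ for which the transformed support of $f$ lies in $N$.

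\begin{thm}\label{thm:germ}
Let $N$ be open, let $\OO\subset D(N)$ be open and connected, and let $\OO_0\subset\OO$ be any nonempty open set. Then
\begin{equation}
\A(\OO)\subset\T(N)\vee\A(\OO_0)\ .
\end{equation}
\end{thm}

\begin{proof}
The net $\T$ is covariant. To see that it is additive, let $Y$ commute with all $\T(N_i)$, and consider one of the operators which generate $\T(\bigcup_iN_i)$. By a partition of unity it is, on $\D$, a finite sum of generators of the $\T(N_i)$. It therefore commutes weakly with $\alpha_t(Y)$ for small $t$, and by Proposition \ref{prop:domain} its closure commutes with $Y$. Since $T$ is also an energy density of $\T$, Theorem \ref{thm:main} gives $\T(\OO)\subset\T(N)$.

Put $\B=\T(N)\vee\A(\OO_0)$ and $G=G(\B)$, and suppose that $\OO\not\subset G$. Any two points of $\OO$ can be joined within $\OO$ by a polygon with timelike edges of either time orientation. Take such a polygon from $\OO_0$ to $\OO\setminus G$. Let $r$ be its first point outside $G$, and let $e$ be the direction in which it arrives at $r$. Then $r-se\in G$ for small $s>0$.

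Let $U\subset\OO$ be a small neighborhood of $r$. The operator $K_e$ is a multiple of a Lorentz transform of $H$. So the proof of Theorem \ref{thm:main} provides a local generator for $K_e$ near $r$, with respect to the net $\A$, which is affiliated with $\T(N_0)$ for some $N_0\Subset U$. We apply Proposition \ref{prop:transport} to the algebra $\T(U)\vee\A(G\cap U)$, which is contained in both $\A(U)$ and $\B$. It gives $r\in G$, a contradiction. Hence $\OO\subset G$, and the claim follows from additivity.
\end{proof}

\section{Appendix}
The following geometric fact was used to pass from single points to domains of dependence in Theorems \ref{thm:abstract} and \ref{thm:momentum}. Its proof is a standard limit curve construction.

\begin{prop}\label{prop:curves}
Let $Z$ be a closed subset of a globally hyperbolic spacetime. Suppose that no $p\in Z$ is an isolated point of $Z\cap J_-(p)$ or of $Z\cap J_+(p)$. Then every point of $Z$ lies on an inextendible causal curve contained in $Z$.
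\end{prop}

\begin{proof}
By \cite{Geroch} there is a continuous function $\tau$ from $M$ onto $\RR$ which increases strictly along future directed causal curves and whose level sets are Cauchy surfaces.

Let $q\in Z$ and $c<\tau(q)$. On the nonempty compact set $Z\cap J_-(q)\cap\{\tau\ge c\}$, the function $\tau$ attains its minimum at some point $q_1$. If $\tau(q_1)>c$, a point of $Z\cap J_-(q_1)\setminus\{q_1\}$ close to $q_1$ would belong to this set and have a smaller value of $\tau$. So $Z\cap J_-(q)$ meets the level set $\{\tau=c\}$. In the same way $Z\cap J_+(q)$ meets every later level set.

Let $p\in Z$, where we may assume $\tau(p)=0$. For each $n$ we obtain by induction points $\gamma_n(c)\in Z$, $c\in2^{-n}\mathbb Z$, such that
\begin{equation}\label{chain}
\gamma_n(0)=p\ ,\qquad\tau(\gamma_n(c))=c\ ,\qquad\gamma_n(c')\in J_+(\gamma_n(c))\ \text{ for }c\le c'\ .
\end{equation}
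The sets $J(p)\cap\{|\tau|\le k\}$ are compact. Along a diagonal subsequence, $\gamma_n(c)$ therefore converges to a point $\gamma(c)\in Z$ for every dyadic $c$. Since the causal relation is closed, $\gamma$ also satisfies \eqref{chain}.

Let $c$ be real. Let $x$ and $y$ be accumulation points of $\gamma(c')$ as the dyadic number $c'$ tends to $c$ with $c'\le c$ and with $c'\ge c$, respectively. Then $y\in J_+(x)$ and $\tau(x)=\tau(y)$, so $x=y$. Thus $\gamma$ extends to a continuous map $\RR\to Z$ which satisfies \eqref{chain}. It is a causal curve through $p$, and it is inextendible because $\tau$ takes all real values on it.
\end{proof}

\end{document}
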